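\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Par}{\mathcal{C}}
\newcommand{\Arr}{\mathcal{A}}
\newcommand{\Refl}{\mathcal{S}}
\newcommand{\SW}{\mathfrak{S}_W}
\newcommand{\DW}{\mathfrak{D}_W}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}

\title{Galois Groups of Calogero--Moser Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
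\subjclass[2020]{20F55, 12F10, 20C08, 14N35}

\begin{document}

\begin{abstract}
A complex reflection group $W$ gives rise to a family of Poisson varieties, the Calogero--Moser spaces. This family is a branched cover of degree $|W|$ of an affine space. C.~Bonnaf\'e and R.~Rouquier based their theory of cells on the Galois group of this cover. We determine this group for every $W$. For irreducible $W$ it is either the full symmetric group on $|W|$ letters or the Weyl group of type $D_{|W|/2}$. As an application, we find the Galois group of the equivariant quantum cohomology of the Springer resolution in all types.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

P.~Etingof and V.~Ginzburg \cite{EG} attached to a finite complex reflection group $W\subset \mathrm{GL}(V)$ the rational Cherednik algebra. At $t=0$ this algebra has a large center $Z$, and $\Spec Z$ is a deformation of $(V\times V^*)/W$ over a vector space $\Par$ of parameters. The fibers of the deformation are called Calogero--Moser spaces. For the symmetric group they are the completed phase spaces of the Calogero--Moser system studied by G.~Wilson \cite{Wi}. Positions and integrals of motion give a finite map
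\begin{equation}\label{EqCover}
\Spec Z\longrightarrow \Par\times V/W\times V^*/W
\end{equation}
of degree $|W|$.

In general the cover \eqref{EqCover} is not Galois. C.~Bonnaf\'e and R.~Rouquier \cite{BR} considered the Galois group $G$ of its Galois closure, which is a group of permutations of the set $W$. They defined Calogero--Moser cells as the orbits of certain inertia subgroups of $G$, in order to extend Kazhdan--Lusztig cells to complex reflection groups.

The determination of $G$ itself was left open. It is shown in \cite{BR} that $G$ is the full symmetric group $\SW$ when $W$ is cyclic, and that $G$ is the Weyl group of type $D_4$ when $W$ has type $B_2$. Bonnaf\'e \cite{Bo} found $G=\SW$ for the dihedral groups of order $2d$ with $d$ odd. We know of no earlier computation for an irreducible group of rank at least three.

We solve the problem for all $W$. Since $G$ is multiplicative under products, one may assume that $W$ is irreducible. We say that $W$ is of \textbf{even type} if it has rank at least two, contains $-1$, and all its reflections have order two. In that case let $\DW\subset\SW$ be the group of even permutations commuting with $w\mapsto -w$. It is the Weyl group of type $D_{|W|/2}$. Theorem~\ref{ThmMain} states that
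\begin{equation*}
G=
\begin{cases}
\DW, &\text{if $W$ is of even type},\\
\SW, &\text{otherwise}.
\end{cases}
\end{equation*}
The same answer holds for a single Calogero--Moser space whenever its parameter satisfies an explicit open condition. For a Coxeter group, the condition is that no value of the parameter is zero.

The problem can be stated in elementary terms: $G$ is the Galois group of the characteristic polynomial of the operator
\begin{equation*}
E\colon w\longmapsto \pr{v}{w\xi}\,w+\sum_{s}c_s\,sw,
\qquad (c,v,\xi)\in\Par\times V\times V^*,
\end{equation*}
on the group algebra of $W$, where $s$ runs over the reflections. As in J.~Harris's work on enumerative problems \cite{Ha}, the main task is to find a transposition. The difficulty is that at $c=0$ the sheets never collide one pair at a time. We separate the collisions in two steps.

\begin{itemize}
\item When $v$ approaches a reflecting hyperplane, the cover breaks up into covers of rank one. This gives products of transpositions in $G$, see Proposition~\ref{PropWall}. The reduction is in the spirit of the parabolic restriction of R.~Bezrukavnikov and P.~Etingof \cite{BE}.
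\item When $\xi$ approaches a second hyperplane, the branch points acquire a first-order correction, which is again computed in rank one. For a suitable first hyperplane these corrections distinguish all the branch points, up to the symmetry $w\mapsto-w$ in even type. This is done in Theorem~\ref{ThmTwoWalls} and Proposition~\ref{PropTransposition}.
\end{itemize}

The proof does not use the classification of reflection groups.

By the work of A.~Braverman, D.~Maulik and A.~Okounkov \cite{BMO}, the quantum cohomology of the Springer resolution is a trigonometric version of \eqref{EqCover}. In Theorem~\ref{ThmSpringer} we show that it has the same Galois group.

\subsection{Structure}

Section~\ref{SecCM} collects what we need about Calogero--Moser spaces and treats rank one. Section~\ref{SecGalois} contains the computation of the Galois groups. The one technical calculation, the proof of Theorem~\ref{ThmTwoWalls}, is placed in Appendix~\ref{SecAppendix}.

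\section{Calogero--Moser spaces}\label{SecCM}

This section fixes conventions and translates the problem into linear algebra.

\subsection{Notation for reflection groups}

\begin{itemize}
\item $V$ is a complex vector space of dimension $r$, and $\pr{\cdot}{\cdot}$ is the pairing of $V$ with $V^*$.
\item $W\subset\mathrm{GL}(V)$ is a non-trivial finite irreducible group generated by reflections.
\item $\Refl$ is the set of reflections. $\Arr$ is the set of reflecting hyperplanes, which we call walls.
\item For $H\in\Arr$, the cyclic group $W_H$ is the pointwise stabilizer of $H$, and $e_H$ is its order.
\item $(\cdot,\cdot)$ is a $W$-invariant Hermitian inner product on $V^*$, linear in the first argument.
\item $\alpha_H\in V^*$ is a unit vector with kernel $H$, and $\alpha_H^\vee\in V$ is defined by $\pr{\alpha^\vee_H}{\cdot}=(\cdot,\alpha_H)$. For a reflection $s\in W_H$ we also write $\alpha_s$ and $\alpha_s^\vee$.
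\item $\Par$ is the space of conjugation-invariant functions $c\colon\Refl\to\C$.
\end{itemize}

For $h\in W_H$ we have
\begin{equation*}
h\alpha_H^\vee=\det(h)\,\alpha_H^\vee,\qquad h\alpha_H=\det(h)^{-1}\alpha_H .
\end{equation*}
Two distinct walls $H,H'$ are called \textbf{adjacent} if $(\alpha_H,\alpha_{H'})\neq0$. Since $W$ is irreducible, adjacency makes $\Arr$ a connected graph.

We write $\C(c,v,\xi)$ for the field of rational functions on $\Par\times V\times V^*$, and use similar notation for other spaces.

\subsection{Standard constructions}

\subsubsection{The center of the Cherednik algebra}

Let $V^\reg\subset V$ be the complement of the walls, and put
\begin{equation*}
\mathbf{A}=\C[\Par\times V^\reg\times V^*]\rtimes W .
\end{equation*}
A vector $y\in V$ is a linear function on $V^*$, hence an element of $\mathbf A$. The Dunkl elements are
\begin{equation*}
T_y=y-\sum_{s\in\Refl}c_s\frac{\pr{y}{\alpha_s}}{\alpha_s}\,s .
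\end{equation*}
The rational Cherednik algebra at $t=0$ is the subalgebra of $\mathbf A$ generated by $\C[\Par\times V]$, $W$ and the $T_y$. Other normalizations differ from this one by a linear change of coordinates on $\Par$. We denote the center of this algebra by $Z$.

The following facts are due to Etingof and Ginzburg \cite{EG}. See \cite{BR} for the version with variable $c$.

\begin{theorem}\label{ThmEG}
\leavevmode
\begin{enumerate}
\item The elements $T_y$ commute, and $wT_yw^{-1}=T_{wy}$.
\item $Z$ is a subring of $\C[\Par\times V^\reg\times V^*]^W$ with the same field of fractions.
\item $Z$ contains $P=\C[\Par]\otimes\C[V]^W\otimes\C[T]^W$ and is a free $P$-module of rank $|W|$.
\end{enumerate}
\end{theorem}

Here $\C[T]\cong\C[V^*]$ is the algebra generated by the $T_y$, and the inclusion $P\subset Z$ is the map \eqref{EqCover}. By definition, $G$ is the Galois group of the Galois closure of $\Frac Z$ over $\Frac P$.

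\subsubsection{Gaudin operators}

For $y\in V$ define an operator on the vector space over $\C(c,v,\xi)$ with basis $W$ by
\begin{equation}\label{EqGaudin}
D_y\,w=\pr{y}{w\xi}\,w+\sum_{s\in\Refl}c_s\frac{\pr{y}{\alpha_s}}{\pr{v}{\alpha_s}}\,sw .
\end{equation}
Setting $y=v$ gives the operator $E=D_v$ of the introduction. Let
\begin{equation*}
F(c,v,\xi;\lambda)=\det(\lambda-E).
\end{equation*}
At $c=0$ the roots of $F$ are the distinct functions $\pr{v}{w\xi}$, so $F$ is separable.

Let $\eu\in\Frac Z$ be the pairing, viewed as a function on $V\times V^*$. The next statement comes from \cite{BR}. We include a proof in our conventions.

\begin{proposition}\label{PropEuler}
The operators $D_y$ commute. The polynomial $F$ lies in $P[\lambda]$ and is the minimal polynomial of $\eu$ over $\Frac P$. In particular, $G=\Gal(F/\Frac P)$.
\end{proposition}

\begin{proof}
The difference $T_y-y$ has degree zero in the coordinates on $V^*$. Hence the products of elements of $W$ with monomials in the $T_y$ form a basis of $\mathbf A$ as a left $\C[\Par\times V^\reg]$-module.

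Let $T_y$ act on $\C(\xi)$ by $\pr{y}{\xi}$ and form the module $\mathbf A\otimes_{\C[T]}\C(\xi)$. After extending scalars it becomes a vector space over $\C(c,v,\xi)$ with basis $W$. The commutative algebra $\C[\Par\times V^\reg\times V^*]$ acts on it linearly, and $y$ acts by \eqref{EqGaudin}. So the $D_y$ commute and $\eu$ acts by $E$.

The central subalgebra $P$ acts by scalars, through its natural inclusion in $\C[c,v,\xi]$. The minimal polynomial of $\eu$ therefore annihilates $E$. It has degree at most $|W|$, while $E$ has $|W|$ distinct eigenvalues. So it equals $F$, and $\eu$ generates $\Frac Z$. The coefficients of $F$ are polynomials lying in $\Frac P$, hence they lie in $P$.
\end{proof}

\subsection{Rank one}

Fix a wall $H$ and put $e=e_H$. We use two operators on the group algebra $\C W_H$:
\begin{equation*}
\Lambda_H\,h=\det(h)^{-1}h,\qquad A_H\,h=\sum_{s\in W_H\setminus\{1\}}c_s\,sh .
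\end{equation*}
Let $f_H(\lambda)=\det(\lambda-A_H)$.

\begin{lemma}\label{LemRankOne}
We have $\det(\lambda-\theta\Lambda_H-A_H)=f_H(\lambda)-\theta^{e}$. As $c$ varies, $f_H$ runs through all monic polynomials of degree $e$ whose roots sum to zero.
\end{lemma}

\begin{proof}
Take the basis $m_j=\sum_h\det(h)^{-j}h$, where $j\in\mathbb Z/e$. Then $\Lambda_Hm_j=m_{j+1}$ and $A_Hm_j=k_jm_j$ with $k_j=\sum_sc_s\det(s)^j$. The formula follows. By Fourier inversion, the only constraint on the $k_j$ is $\sum k_j=0$.
\end{proof}

We call a parameter $c\in\Par$ \textbf{regular} if the following holds for every wall $H$.
\begin{enumerate}
\item[(R1)] $f_H$ has $e_H-1$ distinct critical points. The values $\kappa_1,\dots,\kappa_{e_H-1}$ of $f_H$ at these points are non-zero, and their $|W|$-th powers are pairwise distinct.
\item[(R2)] If $e_H\geq3$, then the coefficients of $\lambda^{e_H-2}$ and $\lambda^{e_H-3}$ in $f_H$ are non-zero.
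\end{enumerate}
Each of these conditions is Zariski open and non-empty. For (R1) one can take $f_H=\lambda^e-e\lambda+a$ with generic $a$. So regular parameters form a dense open subset of $\Par$.

\begin{example}
If $W_H=\{1,s\}$, then $f_H=\lambda^2-c_s^2$. When all reflections have order two, $c$ is regular exactly if $c_s\neq0$ for all $s$.
\end{example}

\begin{lemma}\label{LemRankOneGalois}
If $c$ is regular, the Galois group of $f_H(\lambda)-\theta^e$ over $\C(\theta)$ is the full symmetric group.
\end{lemma}

\begin{proof}
By (R1) the roots of $f_H$ are simple, so $\theta^e-f_H(\lambda)$ is irreducible by Eisenstein's criterion. Thus the group is transitive. The discriminant in $\lambda$ is a constant multiple of $\prod_i(\kappa_i-\theta^e)$, which has simple zeros. So the monodromy over the $\theta$-line is generated by transpositions. A transitive group generated by transpositions is symmetric.
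\end{proof}

\section{Galois groups}\label{SecGalois}

We first bound $G$ from above, and then produce enough elements of $G$ to reach the bound.

\subsection{Preliminaries}

\subsubsection{Galois theory}

We regard the Galois group of a separable monic polynomial as a group of permutations of its roots. We use three standard facts, all in characteristic zero.
\begin{enumerate}
\item[(G1)] Extending the ground field replaces the Galois group by a subgroup. A purely transcendental extension does not change it.
\item[(G2)] Suppose that a polynomial over a normal domain stays separable modulo a prime ideal. Then the Galois group of the reduction is a subgroup of the original one, after a relabeling of the roots. The two groups are equal if the domain is $k[[\varepsilon]]$ for a field $k$ and the ideal is $(\varepsilon)$.
\item[(G3)] Let $\Omega$ be an algebraically closed field. A polynomial over $\Omega[[z]]$ splits if its discriminant is a unit. If the discriminant has a simple zero, the Galois group over $\Omega((z))$ is generated by a transposition.
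\end{enumerate}

Fix $c\in\Par$ and let $\varepsilon$ be a variable. By Hensel's lemma the roots of $F(\varepsilon c,v,\xi;\lambda)$ are series
\begin{equation*}
\lambda_w=\pr{v}{w\xi}+O(\varepsilon)\in\C(v,\xi)[[\varepsilon]],\qquad w\in W .
\end{equation*}
This labels them by the elements of $W$. We define
\begin{equation*}
\Gamma_c=\Gal\big(F(\varepsilon c,v,\xi;\lambda)\,/\,\C(\varepsilon,v,\xi)\big)\subset\SW .
\end{equation*}
The substitution $(v,\xi)\mapsto(g^{-1}v,g'\xi)$ with $g,g'\in W$ preserves $F$ and sends $\lambda_w$ to $\lambda_{gwg'}$. Therefore left and right translations of $W$ normalize $\Gamma_c$.

We have $F(\varepsilon c,v,\xi;\lambda)=\varepsilon^{|W|}F(c,v/\varepsilon,\xi;\lambda/\varepsilon)$. So $F(c,v,\xi;\lambda)$ is separable for every fixed $c$, and its Galois group over $\C(v,\xi)$ is $\Gamma_c$. Let $G_c$ be its Galois group over the smaller field $\C(V/W\times V^*/W)$. This is the Galois group of the Calogero--Moser space with parameter $c$. By (G1) and (G2) we have inclusions of permutation groups
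\begin{equation}\label{EqChain}
\Gamma_c\subset G_c\subset G .
\end{equation}

\subsubsection{Spectral projectors}

For a set $J$ of basis vectors, let $\Pi_J$ be the coordinate projector onto their span.

\begin{lemma}\label{LemProjector}
Let $R$ be a commutative ring, complete with respect to an ideal $I$. Let $X$ be a square matrix over $R$ which is diagonal modulo $I$, with diagonal entries $x_i$. Suppose that $x_i-x_j$ is invertible whenever $i\in J$ and $j\notin J$. Then there is a unique idempotent $\Pi\equiv\Pi_J \bmod I$ commuting with $X$. It is a polynomial in $X$, and its image is free of rank $|J|$.
\end{lemma}

\begin{proof}
Modulo $I$ the characteristic polynomial of $X$ is the product of two comaximal monic factors, corresponding to $J$ and its complement. Hensel's lemma lifts this factorization, and the Cayley--Hamilton theorem gives $\Pi$ as a polynomial in $X$.

Any other idempotent commuting with $X$ commutes with $\Pi$. Commuting idempotents that are congruent modulo $I$ are equal, which proves uniqueness. Finally, the invertible matrix $\Pi\Pi_J+(1-\Pi)(1-\Pi_J)$ conjugates $\Pi_J$ to $\Pi$.
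\end{proof}

\subsection{The upper bound in even type}

In this subsection $W$ is of even type and $m=|W|/2$. We state the first lemma in a form that also applies to quantum cohomology.

\begin{lemma}\label{LemSquare}
Let $k\supset\C$ be a field. Let $N_y$ be matrices over $k$, depending linearly on $y\in V\otimes k$, such that the operators
\begin{equation*}
X_y\,w=\pr{y}{w\xi}\,w+\varepsilon N_y\,w
\end{equation*}
commute. Fix $y$ which has trivial stabilizer in $W$ and is not proportional to any $\alpha_H^\vee$. If the characteristic polynomial of $X_y$ is even, then its discriminant is a square in $k[\varepsilon,\xi]$.
\end{lemma}

\begin{proof}
The eigenvalues of $X_y$ are series $\mu_w=\pr{y}{w\xi}+O(\varepsilon)$ over $k(\xi)$. Evenness gives $\mu_{-w}=-\mu_w$. Choose representatives $w_1,\dots,w_m$ of $W/\{\pm1\}$ and put
\begin{equation*}
Q=\prod_i\mu_{w_i}=\sum_{j\geq0}Q_j\varepsilon^j .
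\end{equation*}
Then $Q^2=\pm\det X_y$, and $Q_j\in k(\xi)$ is homogeneous of degree $m-j$. We show that $Q_j$ has no pole along any prime divisor $\mathfrak p$ of $\Spec k[\xi]$.

Suppose first that $\mathfrak p$ is not one of the hyperplanes $\pr{\alpha_H^\vee}{\xi}=0$. Then no element $w\neq1$ fixes $\mathfrak p$ pointwise. So there is $y'\in V$ for which the functions $\pr{y'}{w\xi}$ are pairwise distinct modulo $\mathfrak p$. Lemma~\ref{LemProjector}, applied to $X_{y'}$, diagonalizes $X_y$ over $k[\xi]_{\mathfrak p}[[\varepsilon]]$. Hence all $\mu_w$ lie in this ring.

If $\mathfrak p$ is one of these hyperplanes, then $Q_0$ is a unit at $\mathfrak p$ by the assumption on $y$. The binomial series for $Q=Q_0(\pm\det X_y/Q_0^2)^{1/2}$ shows that there is again no pole.

So each $Q_j$ is a polynomial, and $Q_j=0$ for $j>m$. The discriminant equals
\begin{equation*}
4^m\,Q^2\,\Big(\prod_{i<j}(\mu_{w_i}^2-\mu_{w_j}^2)^2\Big)^2 .
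\end{equation*}
The product in parentheses is symmetric in the $\mu_{w_i}^2$, so it lies in $k[\varepsilon,\xi]$.
\end{proof}

The symmetry used in the next proof was observed in \cite{BR}.

\begin{proposition}\label{PropUpper}
If $W$ is of even type, then $\lambda_{-w}=-\lambda_w$, and $G$ is isomorphic as a permutation group to a subgroup of $\DW$.
\end{proposition}

\begin{proof}
Define an operator $\tau$ that sends the basis vector $w$ to $\det(w)$ times the basis vector indexed by $-w$. All reflections have determinant $-1$, so $\tau E\tau^{-1}=-E$. Hence $F$ is even. This gives $\lambda_{-w}=-\lambda_w$, and shows that $G$ commutes with negation of the roots.

Apply Lemma~\ref{LemSquare} with $k=\C(c,v)$ and $y=v$, and put $\varepsilon=1$. We find that the discriminant of $F$ is the square of an element of $\C(c,v,\xi)$, which is necessarily a polynomial. The group $W\times W$ multiplies this polynomial by a sign.

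At $c=0$ the polynomial is the Vandermonde determinant of the functions $\pr{v}{w\xi}$. So the sign is that of the corresponding translation of $W$. Translation by a reflection $s$ is a product of $m$ transpositions, and $m$ is even because $\{\pm1,\pm s\}$ is a subgroup of order four. Thus the discriminant is a square in $P$, and $G$ consists of even permutations.
\end{proof}

\subsection{Branching near a wall}\label{SubsecWall}

In this subsection and the next we assume that $r\geq2$ and that $c$ is regular. All operators are taken at the parameter $\varepsilon c$.

\subsubsection{Reduction to rank one}

Fix a wall $H$ and abbreviate $\alpha=\alpha_H$, $\alpha^\vee=\alpha_H^\vee$, $e=e_H$. Write
\begin{equation*}
v=u+x\alpha^\vee,\quad u\in H,\qquad k=\C(u,\xi).
\end{equation*}
Modulo $(x,\varepsilon)$ the operator $E$ is diagonal with entries $\pr{u}{w\xi}\in k$. Two entries are equal exactly when they belong to the same coset $W_Hw$. By Hensel's lemma,
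\begin{equation*}
F=\prod_{C\in W_H\backslash W}F_C\qquad\text{over }k[[x,\varepsilon]].
\end{equation*}
Reducing modulo $\varepsilon$ inside $k((x))[[\varepsilon]]$, we see that the roots of $F_C$ are the $\lambda_w$ with $w\in C$. Put $L=\Frac k[[x,\varepsilon]]$. Then $\Gal(F/L)$ is a subgroup of $\Gamma_c$ preserving every coset $C$.

The branching takes place where $x$ is comparable to $\varepsilon$. So we substitute $x=\varepsilon t$, which embeds $k[[x,\varepsilon]]$ in
\begin{equation*}
R=k[t][[\varepsilon]].
\end{equation*}
The commuting operators $D=D_u$ and $K=tD_{\alpha^\vee}$ are defined over $R$:
\begin{align}
D\,w&=\pr{u}{w\xi}\,w+\varepsilon\sum_{s\notin W_H}c_s\frac{\pr{u}{\alpha_s}}{\pr{v}{\alpha_s}}\,sw,\label{EqD}\\
K\,w&=t\pr{\alpha^\vee}{w\xi}\,w+\sum_{s\in W_H\setminus\{1\}}c_s\,sw
+\varepsilon t\sum_{s\notin W_H}c_s\frac{\pr{\alpha^\vee}{\alpha_s}}{\pr{v}{\alpha_s}}\,sw .\label{EqK}
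\end{align}
Moreover, $E=D+\varepsilon K$.

Apply Lemma~\ref{LemProjector} to $D$ and a coset $C=W_Hw$. We get a free summand $M_C$ of rank $e$, stable under $D$, $K$ and $E$. By the uniqueness in Hensel's lemma, the characteristic polynomial of $E$ on $M_C$ is $F_C$.

Let $\varphi_w$ be the characteristic polynomial of $K$ on $M_C$, and let $\delta_w(t)\in R$ be its discriminant. Put $y_w=\pr{\alpha^\vee}{w\xi}$. Modulo $\varepsilon$, the operator $K$ acts in the basis $\{hw\}_{h\in W_H}$ as $ty_w\Lambda_H+A_H$. Lemma~\ref{LemRankOne} gives
\begin{equation}\label{EqLeading}
\varphi_w\equiv f_H(\lambda)-(ty_w)^e,\qquad
\delta_w\equiv\mathrm{const}\cdot\prod_i\big(\kappa_i-(ty_w)^e\big)\mod\varepsilon .
\end{equation}
In particular, both $K$ and $E$ have simple spectrum on $M_C$. Over any field containing $R$, their common eigenlines give a Galois-equivariant bijection between the roots of $\varphi_w$ and those of $F_C$.

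\subsubsection{Branch points}

Let $\theta\in\C$ be such that $\theta^e$ is one of the $\kappa_i$. By (R1), $\theta/y_w$ is a simple zero of $\delta_w$ modulo $\varepsilon$. So there is a unique series
\begin{equation*}
t_{w,\theta}=\frac{\theta}{y_w}+O(\varepsilon)\in k[[\varepsilon]]
\qquad\text{with}\qquad \delta_w(t_{w,\theta})=0 ,
\end{equation*}
and every zero of $\delta_w$ in $k[[\varepsilon]]$ is of this form. Note that $t_{hw,\det(h)^{-1}\theta}=t_{w,\theta}$ for $h\in W_H$.

We fix one value of $\theta$ for each wall. The following set records which other cosets branch at the same point as $W_H$:
\begin{equation*}
N_H=\big\{n\in W \;\big|\; n\alpha^\vee=\alpha^\vee,\ \ t_{n,\theta}=t_{1,\theta}\big\}.
\end{equation*}
Since $W$ is unitary, the elements of $N_H$ also fix $\alpha$ and preserve $H$.

\begin{proposition}\label{PropWall}
For every reflection $s\in W_H$ the group $\Gamma_c$ contains a permutation $\sigma_s$ which exchanges $1$ and $s$, and which is a product of disjoint transpositions, one inside each coset $W_Hn$ with $n\in N_H$.
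\end{proposition}

\begin{proof}
Let $\Omega$ be an algebraic closure of $k((\varepsilon))$. The substitution $t=t_{1,\theta}+z$ embeds $R$ in $\Omega[[z]]$. If $\delta_w(t_{1,\theta})\neq0$, the image of $\delta_w$ is a unit. Otherwise it has a simple zero at $z=0$, by \eqref{EqLeading} and (R1). The Galois group of $F$ over $\Omega((z))$ is cyclic. By (G1) and (G3), its generator $\sigma\in\Gal(F/L)$ is a product of transpositions, one in each coset $W_Hw$ with $\delta_w(t_{1,\theta})=0$.

Consider such a coset. Then $t_{1,\theta}=t_{w,\theta'}$ for some $\theta'$. Comparing constant terms, we get
\begin{equation*}
w^{-1}\alpha^\vee=(\theta'/\theta)\,\alpha^\vee .
\end{equation*}
So $(\theta'/\theta)^{|W|}=1$, and (R1) forces $\theta'^e=\theta^e$. Replacing $w$ by $hw$ for a suitable $h\in W_H$, we may assume that $\theta'=\theta$. Then $w\in N_H$. Conversely, $\delta_n(t_{1,\theta})=0$ for every $n\in N_H$.

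It remains to adjust the transposition inside $W_H$. Pass to the extension $k(t)((\varepsilon))$ of $L$. By \eqref{EqLeading}, (G2) and Lemma~\ref{LemRankOneGalois}, the group $\Gal(F/L)$ induces all permutations of the coset $W_H$. Since this group preserves every coset, a suitable conjugate of $\sigma$ has the required properties.
\end{proof}

To control $N_H$ we need more than the constant terms of the branch points. The next theorem is proved in Appendix~\ref{SecAppendix}.

\begin{theorem}\label{ThmTwoWalls}
Let $n\in N_H$ and let $H_1$ be a wall adjacent to $H$. Then
\begin{equation*}
(n\alpha_{H_1})\big|_H=\rho\,\alpha_{H_1}\big|_H
\end{equation*}
with $\rho=\pm1$. If $e_{H_1}\geq3$, then $\rho=1$.
\end{theorem}

\subsection{Choice of the wall}

Let $H$ be a wall and $\alpha=\alpha_H$. For $\gamma\in V^*$ let $\bar\gamma$ be its orthogonal projection to $\alpha^\perp$. Theorem~\ref{ThmTwoWalls} says that $n\bar\alpha_{H_1}=\pm\bar\alpha_{H_1}$. We want all these signs to agree.

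We call $H$ \textbf{split} if the walls $H_1$ adjacent to $H$ can be divided into two non-empty classes in such a way that vectors $\bar\alpha_{H_1}$ from different classes are orthogonal.

\begin{example}
In type $B_r$ with $r\geq3$ the wall $x_1=0$ is split. The adjacent walls are $x_1=\pm x_j$, and the projections lie on the coordinate axes.
\end{example}

\begin{lemma}\label{LemWalls}
\leavevmode
\begin{enumerate}
\item The vectors $\bar\alpha_{H_1}$, for $H_1$ adjacent to $H$, span $\alpha^\perp$.
\item If $H$ is split, then $e_{H_1}=2$ and $|(\alpha_{H_1},\alpha)|^2=1/2$ for every $H_1$ adjacent to $H$.
\item There is a wall which is not split.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $U$ be the span of the vectors $\alpha_{H'}$ which are not orthogonal to $\alpha$. A reflection $s$ with $\alpha_s\in U$ preserves $U$. Any other reflection fixes $\alpha$, so it permutes the lines spanning $U$. By irreducibility $U=V^*$.

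(2) Take $H_2$ in the class not containing $H_1$, and write $\alpha_i=\alpha_{H_i}$. Since $\bar\alpha_1\perp\bar\alpha_2$, we have
\begin{equation}\label{EqAngles}
(\alpha_2,\alpha_1)=(\alpha_2,\alpha)(\alpha,\alpha_1)\neq0 .
\end{equation}
Let $\zeta$ be a primitive root of unity of order $e_{H_1}$, and let $s\in W_{H_1}$ multiply $\alpha_1$ by $\zeta$. The vector
\begin{equation*}
s\alpha_2=\alpha_2-(1-\zeta)(\alpha_2,\alpha_1)\,\alpha_1
\end{equation*}
defines a wall. Its projection is orthogonal neither to $\bar\alpha_1$ nor to $\bar\alpha_2$. So this wall is different from $H$ and belongs to neither class, that is, it is not adjacent to $H$. Hence
\begin{equation*}
0=(s\alpha_2,\alpha)=(\alpha_2,\alpha)\big(1-(1-\zeta)|(\alpha_1,\alpha)|^2\big).
\end{equation*}
This forces $\zeta$ to be real. Thus $\zeta=-1$ and $|(\alpha_1,\alpha)|^2=1/2$.

(3) Suppose that $H$ is split, and take $H_1,H_2$ as above. By (2) and \eqref{EqAngles} we have $|(\alpha_2,\alpha_1)|^2=1/4$. Applying (2) to the wall $H_1$, we see that $H_1$ is not split.
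\end{proof}

When $W$ is of even type, a \textbf{signed transposition} is a permutation of the form $(w,w')(-w,-w')$ with $w'\neq\pm w$. These are the reflections of the Weyl group $\DW$.

\begin{proposition}\label{PropTransposition}
There is a reflection $s\in W$ such that $\Gamma_c$ contains $(1,s)(-1,-s)$ if $W$ is of even type, and contains $(1,s)$ otherwise.
\end{proposition}

\begin{proof}
Let $H$ be a wall which is not split, and let $n\in N_H$. The eigenspaces of $n$ are orthogonal, so the sign $\rho$ in Theorem~\ref{ThmTwoWalls} is the same for all $H_1$ adjacent to $H$. By Lemma~\ref{LemWalls}(1), $n$ acts on $\alpha^\perp$ by the scalar $\rho$. Recall also that $n\alpha=\alpha$.

Suppose that some wall $H_1$ has $e_{H_1}\geq3$. Choose $H$ adjacent to $H_1$. It is not split by Lemma~\ref{LemWalls}(2), and $\rho=1$ by Theorem~\ref{ThmTwoWalls}. So $N_H=\{1\}$ and $\sigma_s=(1,s)$ for any reflection $s\in W_H$.

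Now suppose that all reflections have order two. Choose any wall $H$ which is not split, and write $W_H=\{1,s\}$. Then $N_H\subset\{1,-s\}$. If $-1\notin W$, we get $\sigma_s=(1,s)$. If $-1\in W$, then $\sigma_s$ commutes with negation by Proposition~\ref{PropUpper}. Hence $\sigma_s=(1,s)(-1,-s)$.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{ThmMain}
Let $W$ be an irreducible complex reflection group and let $c$ be a regular parameter. Then, as permutation groups,
\begin{equation*}
G=G_c=\Gamma_c=
\begin{cases}
\DW, &\text{if $W$ is of even type},\\
\SW, &\text{otherwise}.
\end{cases}
\end{equation*}
\end{theorem}

\begin{proof}
By \eqref{EqChain} and Proposition~\ref{PropUpper}, it is enough to show that $\Gamma_c$ contains the group on the right. If $r=1$, then $E=\pr{v}{\xi}\Lambda_H+A_H$, and we apply Lemma~\ref{LemRankOneGalois}. So let $r\geq2$.

Let $\Gamma'$ be the subgroup generated by all signed transpositions in $\Gamma_c$ if $W$ is of even type, and by all transpositions in $\Gamma_c$ otherwise. It is normalized by $\Gamma_c$ and by the left and right translations of $W$. Hence its orbits are the cosets of a normal subgroup $N\subset W$, and $\Gamma_c$ permutes these cosets. By Proposition~\ref{PropTransposition}, $N$ contains a reflection.

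We claim that $N=W$. Let $s_0\in N$ be a reflection with wall $H_0$. Let $H$ be adjacent to $H_0$, and let $s\in W_H$ be a reflection. The element $s_0$ does not preserve $H$, whereas every element moved by $\sigma_s$ does. Therefore $\sigma_s$ fixes $s_0$, and so it preserves the coset $N$. It follows that
\begin{equation*}
s=\sigma_s(1)\in N .
\end{equation*}
The adjacency graph is connected, so $N$ contains all reflections. This proves the claim.

Thus $\Gamma'$ is transitive on $W$. If $W$ is not of even type, $\Gamma'$ is generated by transpositions, so $\Gamma'=\SW$.

In even type, identify $W$ with the set of vectors $\pm\mathbf e_1,\dots,\pm\mathbf e_m$ in $\mathbb R^m$. Then $\Gamma'$ is the Weyl group of a root subsystem of $D_m$. By transitivity, the graph joining $i$ to $j$ whenever one of $\mathbf e_i\pm\mathbf e_j$ lies in the subsystem is connected. After changing signs along a spanning tree, the subsystem contains all $\mathbf e_i-\mathbf e_j$. Since $\mathbf e_1$ and $-\mathbf e_1$ lie in one orbit, it also contains some $\mathbf e_i+\mathbf e_j$. So it is all of $D_m$.
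\end{proof}

\begin{example}
Among the irreducible Coxeter groups, $G=\SW$ in types $A_r$, $D_{2j+1}$, $E_6$ and $I_2(2j+1)$. In all other types $G=\DW$. For $B_2$ we recover the group of type $D_4$ found in \cite{BR}.
\end{example}

\begin{example}
For $W=\mathfrak S_n$ the operators \eqref{EqGaudin} are, up to scalars, the Hamiltonians of the inhomogeneous Gaudin model on the subspace of weight $(1,\dots,1)$ in $(\C^n)^{\otimes n}$. So the monodromy realizes every permutation of their $n!$ joint eigenlines.
\end{example}

\begin{corollary}
If $W$ is not of even type, there is no field strictly between $\Frac P$ and $\Frac Z$. If $W$ is of even type, there is exactly one, and it is generated by $\eu^2$.
\end{corollary}

\begin{proof}
Intermediate fields correspond to block systems of $G$. The group $\SW$ is primitive. In even type $m\geq4$, and a point stabilizer in $\DW$ has orbits of sizes $1$, $1$ and $2m-2$. So the pairs $\{w,-w\}$ form the only non-trivial block system.
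\end{proof}

\begin{remark}
For a product $W=W_1\times W_2$ both $P$ and $Z$ are tensor products, so $G=G_1\times G_2$. Thus Theorem~\ref{ThmMain} determines $G$ for every complex reflection group, and shows that it is always a finite Coxeter group. Some condition on $c$ is needed for the statement about $G_c$, since $\Gamma_0$ is trivial.
\end{remark}

\subsection{Quantum cohomology of the Springer resolution}

Let $X=T^*\mathcal B$ be the cotangent bundle of the flag variety of a simple group with maximal torus $\mathbf T$ and Weyl group $W$. Take $V=H^2(X,\C)=\mathfrak t^*$. Then the linear forms $\alpha_s$ are proportional to the coroots. In this subsection we rescale them to be the positive coroots.

Quantum multiplication in $H^*_{\mathbf T\times\C^\times}(X)$ depends on the equivariant parameters $\xi\in V^*$ and $\hbar$, and on the K\"ahler parameter $q$. Multiplication by divisors was computed in \cite{BMO}. C.~Su \cite{Su} wrote it in the stable basis of Maulik and Okounkov \cite{MO}. We index this basis by the inverses of the usual labels. His formula then says that quantum multiplication by $y\in V$ is, up to adding a scalar in $\C(q,\hbar)$, the operator
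\begin{equation}\label{EqSpringer}
X_y\,w=\pr{y}{w\xi}\,w-\hbar\sum_{s\in\Refl}\pr{y}{\alpha_s}
\Big(\chi_s(w)+\frac{q^{\alpha_s}}{1-q^{\alpha_s}}\Big)sw .
\end{equation}
Here $\chi_s(w)=1$ if $w^{-1}\alpha_s$ is negative, and $\chi_s(w)=0$ otherwise.

\begin{theorem}\label{ThmSpringer}
The algebra over $\C(q,\xi,\hbar)$ generated by quantum multiplication by divisors on $X$ is a field of degree $|W|$. The Galois group of its Galois closure is $\SW$ in types $A_r$, $D_{2j+1}$ and $E_6$, and is $\DW$ in all other types.
\end{theorem}

\begin{proof}
Fix a generic $y\in V$, and let $G'$ be the Galois group of the characteristic polynomial of $X_y$.

Let $\delta$ be a new variable. The substitution $q^{\alpha_s}=\exp(\delta\pr{v}{\alpha_s})$, $\hbar=\delta\varepsilon$ embeds the ground field in $\C(\varepsilon,v,\xi)((\delta))$. The operator \eqref{EqSpringer} becomes regular in $\delta$. Its value at $\delta=0$ is $D_y$ at the parameter $\varepsilon c$, where $c_s=1$ for all $s$. The operators $D_y$ and $E$ commute and have simple spectra, so their characteristic polynomials have the same Galois group. By (G1) and (G2), $G'$ contains $\Gamma_c$.

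Suppose that $W$ is of even type. We have $\chi_s(-sw)=\chi_s(w)$. So the operator $\tau$ from the proof of Proposition~\ref{PropUpper} conjugates $X_y$ to the negative of its transpose, and the characteristic polynomial of $X_y$ is even. Its discriminant is a square by Lemma~\ref{LemSquare}, applied with $k=\C(q)$ and with $\hbar$ in place of $\varepsilon$. Thus $G'\subset\DW$.

Theorem~\ref{ThmMain} now gives $G'=\Gamma_c$ in all cases. This group is transitive, so $X_y$ generates a field of degree $|W|$. That field is its own centralizer, so it contains the operators of all the other divisors.
\end{proof}

\appendix

\section{Behavior near two walls}\label{SecAppendix}

Here we prove Theorem~\ref{ThmTwoWalls}. We keep the notation of Section~\ref{SubsecWall} and fix a wall $H_1$ adjacent to $H$. Objects attached to $H_1$ get the subscript $1$.

\subsection{First-order perturbation}

We need a standard fact from perturbation theory, compare \cite[Chapter II]{Ka}.

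\begin{lemma}\label{LemFirstOrder}
Let $R_0$ be a commutative ring. Let $\Pi=\Pi_0+b\Pi_1+\dots$ be an idempotent matrix over $R_0[[b]]$, and put
\begin{equation*}
U=\Pi\Pi_0+(1-\Pi)(1-\Pi_0).
\end{equation*}
Then $U^{-1}\Pi U=\Pi_0$. If $Y$ commutes with $\Pi$, then the restriction of $U^{-1}YU$ to the image of $\Pi_0$ is congruent to $\Pi_0Y\Pi_0$ modulo $b^2$.
\end{lemma}

\begin{proof}
We have $\Pi U=U\Pi_0$ and $U=1+bU_1+\dots$ with $U_1=\Pi_1(2\Pi_0-1)$. The identity $\Pi^2=\Pi$ gives $\Pi_0\Pi_1\Pi_0=0$, so $\Pi_0U_1\Pi_0=0$.

Let $Y_0$ be the constant term of $Y$. Then $U^{-1}YU\equiv Y+b[Y_0,U_1]$ modulo $b^2$. Since $Y_0$ commutes with $\Pi_0$, we get $\Pi_0[Y_0,U_1]\Pi_0=0$.
\end{proof}

\subsection{Branch points modulo $b^2$}

Write
\begin{equation*}
\xi=\pi+b\,\alpha_1,\qquad\pr{\alpha_1^\vee}{\pi}=0,\qquad k_0=\C(u,\pi),
\end{equation*}
so that $k=k_0(b)$ and $W_1$ fixes $\pi$. We substitute $\varepsilon=b\eta$. This embeds $k[[\varepsilon]]$ in $k_0((b))[[\eta]]$.

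Let $\psi(z)=1+O(z)\in\C[[z]]$ be the eigenvalue of $\Lambda_1+zA_1$ deforming the simple eigenvalue $1$ of $\Lambda_1$. By Lemma~\ref{LemRankOne},
\begin{equation}\label{EqPsi}
z^{e_1}f_1\big(\psi(z)/z\big)=1 .
\end{equation}

\begin{proposition}\label{PropCorner}
Let $g\in W$ fix $\alpha^\vee$. Put
\begin{equation*}
y_0=\pr{\alpha^\vee}{\pi},\qquad\beta=\pr{\alpha^\vee}{\alpha_1},\qquad a_g=\pr{u}{g\alpha_1}.
\end{equation*}
Then $t_{g,\theta}$ lies in the subring $k_0[[b,\eta]]$ of $k_0((b))[[\eta]]$, and
\begin{equation}\label{EqCorner}
t_{g,\theta}\equiv\frac{\theta}{y_0+b\,\beta\,\psi(\eta/a_g)}\mod b^2 .
\end{equation}
\end{proposition}

The quantities $y_0$, $\beta$ and $a_g$ are non-zero because $H_1$ is adjacent to $H=gH$.

\begin{proof}
The operators \eqref{EqD} and \eqref{EqK} are defined over $\widehat R=k_0[t][[b,\eta]]$. Modulo $b^2$ they are
\begin{align*}
D\,w&\equiv\pr{u}{w\pi}\,w+b\Big(\pr{u}{w\alpha_1}\,w+\eta\sum_{s\notin W_H}c_s\,sw\Big),\\
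K\,w&\equiv t\pr{\alpha^\vee}{w\pi}\,w+\sum_{s\in W_H\setminus\{1\}}c_s\,sw\\
&\qquad+bt\Big(\pr{\alpha^\vee}{w\alpha_1}\,w+\eta\sum_{s\notin W_H}c_s\frac{\pr{\alpha^\vee}{\alpha_s}}{\pr{u}{\alpha_s}}\,sw\Big).
\end{align*}

\medskip
\textbf{Step 1: the summand $M_{W_Hg}$ is defined over $\widehat R$.}

Consider the set
\begin{equation*}
J=\{w\in W\mid\pr{u}{w\pi}=\pr{u}{g\pi}\}.
\end{equation*}
It is a union of double cosets $W_HwW_1$. Lemma~\ref{LemProjector} for the ideal $(b)$ gives an idempotent congruent to $\Pi_J$ and commuting with $D$ and $K$. Lemma~\ref{LemFirstOrder} identifies its image with the coordinate submodule $\widehat R^J$. On this submodule $D$ and $K$ become operators $D'$ and $K'$, congruent modulo $b^2$ to $\Pi_JD\Pi_J$ and $\Pi_JK\Pi_J$.

We can write $D'=\pr{u}{g\pi}+bB$, where $B$ commutes with $K'$. Modulo $(b,\eta)$ the operator $B$ is diagonal with entries $\pr{u}{w\alpha_1}$. For $w\in J\setminus W_Hg$ we have $\pr{u}{w\xi}\neq\pr{u}{g\xi}$, and hence $\pr{u}{w\alpha_1}\neq a_g$. So Lemma~\ref{LemProjector} applies to $B$, the ideal $(b,\eta)$ and the subset $W_Hg\subset J$. Call the resulting idempotent $\Pi'$.

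Transport $\Pi'$ back to $\widehat R^W$, extending it by zero. We get an idempotent commuting with $D$. Modulo $\eta$ it equals $\Pi_{W_Hg}$, because $D$ is diagonal modulo $\eta$.

Both $R$ and $\widehat R$ embed in the $\eta$-adically complete ring $k_0[t]((b))[[\eta]]$. By the uniqueness in Lemma~\ref{LemProjector} over this ring, our idempotent is the projector onto $M_{W_Hg}$. Consequently $\varphi_g$ has coefficients in $\widehat R$, and it is the characteristic polynomial of $K'$ on the image of $\Pi'$.

\medskip
\textbf{Step 2: the operators on a double coset.}

Let $s\notin W_H$ be a reflection. We have
\begin{equation*}
\pr{u}{sw\pi}-\pr{u}{w\pi}=\big(\det(s)^{-1}-1\big)\pr{u}{\alpha_s}\pr{\alpha_s^\vee}{w\pi}.
\end{equation*}
This vanishes in $k_0$ exactly when $w^{-1}sw\in W_1$. So for $w\in J$, the element $sw$ lies in $J$ only if it lies in $wW_1$. Hence $B$ modulo $b$ and $K'$ modulo $b^2$ are block diagonal with respect to the double cosets in $J$.

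Since $gH_1\neq H$, the elements $hgh_1$ with $h\in W_H$ and $h_1\in W_1$ are pairwise distinct. We use them to identify the span of $W_HgW_1$ with $\C W_H\otimes\C W_1$. For $w=hgh_1$ we have
\begin{gather*}
\pr{\alpha^\vee}{w\pi}=\det(h)^{-1}y_0,\qquad
\pr{u}{w\alpha_1}=\det(h_1)^{-1}a_g,\\
\pr{\alpha^\vee}{w\alpha_1}=\det(h)^{-1}\det(h_1)^{-1}\beta .
\end{gather*}
The reflections $s\notin W_H$ with $sw\in J$ are the elements $s=(hg)s_1(hg)^{-1}$ with $s_1\in W_1\setminus\{1\}$. For these,
\begin{equation*}
sw=hg\,s_1h_1,\qquad c_s=c_{s_1},\qquad
\frac{\pr{\alpha^\vee}{\alpha_s}}{\pr{u}{\alpha_s}}=\det(h)^{-1}\frac{\beta}{a_g}.
\end{equation*}
Put $Y=\Lambda_1+(\eta/a_g)A_1$. On this double coset we obtain
\begin{align*}
B&\equiv1\otimes a_gY \mod b,\\
K'&\equiv A_H\otimes1+t\Lambda_H\otimes(y_0+b\beta Y)\mod b^2 .
\end{align*}

\medskip
\textbf{Step 3: the discriminant.}

By uniqueness, $\Pi'$ modulo $b$ is the spectral projector onto $\C W_H\otimes\ell$, where $\ell$ is the eigenline of $Y$ with eigenvalue $\psi(\eta/a_g)$. Put
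\begin{equation*}
\tilde y=y_0+b\,\beta\,\psi(\eta/a_g).
\end{equation*}
By Lemma~\ref{LemFirstOrder}, the operator $K'$ acts on the image of $\Pi'$ as $A_H+t\tilde y\Lambda_H$ modulo $b^2$. Lemma~\ref{LemRankOne} then gives
\begin{equation*}
\delta_g\equiv\mathrm{const}\cdot\prod_i\big(\kappa_i-(t\tilde y)^e\big)\mod b^2 .
\end{equation*}
By Hensel's lemma, $\delta_g$ has a unique zero $\tilde t\in k_0[[b,\eta]]$ with constant term $\theta/y_0$, and $\tilde t\equiv\theta/\tilde y$ modulo $b^2$.

By \eqref{EqLeading} we also have $\tilde t\equiv\theta/y_g$ modulo $\eta$. So $\tilde t$ and $t_{g,\theta}$ are zeros of $\delta_g$ in $k_0((b))[[\eta]]$ lifting the same simple zero modulo $\eta$. They are therefore equal.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmTwoWalls}}

Let $n\in N_H$, so that $t_{n,\theta}=t_{1,\theta}$. Compare the coefficients of $b$ in \eqref{EqCorner} for $g=1$ and $g=n$. Since $\beta\neq0$, we find
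\begin{equation*}
\psi(\rho z)=\psi(z),\qquad\text{where}\quad\rho=\frac{\pr{u}{n\alpha_1}}{\pr{u}{\alpha_1}}\in\C(u).
\end{equation*}
Put $\nu=\psi(\rho z)/(\rho z)$. Then $\rho\nu=\psi(z)/z$, and \eqref{EqPsi} gives
\begin{equation*}
f_1(\rho\nu)=z^{-e_1}=\rho^{e_1}f_1(\nu).
\end{equation*}
The series $\nu$ has a pole at $z=0$, so it is transcendental over $\C(u)$. Hence $f_1(\rho\lambda)=\rho^{e_1}f_1(\lambda)$ as polynomials in $\lambda$.

If $e_1=2$, the constant term of $f_1$ is non-zero by (R1), so $\rho^2=1$. If $e_1\geq3$, then (R2) gives $\rho^2=\rho^3=1$, so $\rho=1$. \qed

\end{document}
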